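# A straightening proof of the Hikita comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot proved that the Kirwan map of a graded quiver variety factors through the completed B-algebra of the quantized Coulomb branch. They also proved that the resulting map is surjective, and bijective under a dimension bound. We give an elementary proof of this theorem and of its global form, for every quiver. The new ingredient is that all relations of the B-algebra come from products of two minuscule monopole operators. The theorem then follows from an Euler class computation and Poincaré duality. An independent last section shortens the construction of the non symmetric comparison map.

## 1. Results

### 1.1. Setting

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. Let $V,W$ be finite dimensional $I$-graded complex vector spaces, and let $G=\prod_iGL(V_i)$, with diagonal torus $T$ and Weyl group $\mathfrak S$. Index a basis of $V$ by $\Omega=\bigsqcup_i\Omega_i$, and let $x_a$ $(a\in\Omega)$ be the corresponding characters of $T$. Write $a\sim b$ if $a,b$ lie in the same $\Omega_i$. Cohomology has complex coefficients.

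Let $\mathbb T=T_W\times\mathbb C^\times$, where $T_W$ is the diagonal torus of $W$. Let $t$ be the standard character of $\mathbb C^\times$ and $q=t^2$. Consider the $G\times\mathbb T$-modules
$$
N=\bigoplus_{i\to j}t\operatorname{Hom}(V_i,V_j)\oplus\bigoplus_i\operatorname{Hom}(W_i,V_i),\qquad X=N\oplus qN^*,
$$
and the moment map $\mu:X\to q\,\mathfrak g^*$. A point of $X$ consists of arrow maps $B,B^*$ and framing maps $\mathsf i:W\to V$, $\mathsf j:V\to W$. It is *stable* if $\mathsf i(W)$ generates $V$ under $B,B^*$. The quiver variety is $\mathfrak M=\mu^{-1}(0)^{\rm st}/G$.

Let $A$ be the quantized Coulomb branch algebra of $(G,N)$, with flavour torus $T_W$ and loop rotation $q$. We treat its two versions together.

- In the *homological* version, put $P=H^*_{T\times\mathbb T}(\mathrm{pt})$ and $e(\chi)=c_1(\chi)$ for a character $\chi$. Write $y_a=e(x_a)$ and $\hbar=e(q)$.
- In the *K-theoretic* version, put $P=\mathbb C[T\times\mathbb T]$ and $e(\chi)=1-\chi^{-1}$.

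The Cartan subalgebra of $A$ is $R=P^{\mathfrak S}$. Fix positive integers $\theta_i$ $(i\in I)$. Pairing the topological charge with $\theta$ gives a grading $A=\bigoplus_nA^{[n]}$. The B-algebra is
$$
\mathcal B(A)=A^{[0]}\Big/\sum_{n>0}A^{[-n]}A^{[n]}.
$$
The map $R\to\mathcal B(A)$ is onto, as we reprove in §3. Let $J$ be its kernel. Being a cokernel, $\mathcal B$ commutes with specialization of the parameters coming from $\mathbb T$.

Let $\rho$ and $\gamma\in\mathbb Z^\Omega$ be cocharacters of $T_W$ and $T$, that is, gradings of $W$ and $V$. The graded quiver variety $\mathfrak M_\gamma$ parametrizes stable solutions of $\mu=0$ in which $B,B^*,\mathsf i,\mathsf j$ have degrees $-1,-1,0,-2$, modulo graded automorphisms of $V$.

In the homological version, specialize the parameters at $(\rho,1)\in\operatorname{Lie}\mathbb T$ and complete at $\gamma$. In the K-theoretic version, fix $\zeta\in\mathbb C^\times$ not a root of unity, specialize at $(\zeta^\rho,\zeta)\in\mathbb T$ and complete at $\zeta^\gamma$. In both cases we obtain
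$$
\pi_\gamma:\widehat R_\gamma\twoheadrightarrow\widehat{\mathcal B}_\gamma=\widehat R_\gamma/J\widehat R_\gamma .
$$
The Chern character $x_a\mapsto\zeta^{\gamma_a}\exp(y_a-\gamma_a)$ identifies the two versions of $\widehat R_\gamma$. The local Kirwan map $\kappa_\gamma:\widehat R_\gamma\to H^*(\mathfrak M_\gamma)$ substitutes the Chern roots of the graded tautological bundles for the $y_a-\gamma_a$.

Finally, let $A^{\rm cl}$ be the homological algebra with all parameters set to zero. The *dimension bound* is
$$
\dim\mathcal B(A^{\rm cl})\le\dim H^*(\mathfrak M).\tag{$*$}
$$

**Theorem 1.** *For every $Q,V,W,\rho,\gamma$, and for both versions of $A$, the following hold.*

(a) *$\ker\pi_\gamma\subseteq\ker\kappa_\gamma$. Hence $\kappa_\gamma$ induces a ring homomorphism $\Phi_\gamma:\widehat{\mathcal B}_\gamma\to H^*(\mathfrak M_\gamma)$.*

(b) *$\Phi_\gamma$ is surjective.*

(c) *If $(*)$ holds, $\Phi_\gamma$ is an isomorphism.*

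*In the homological version we also have:*

(d) *The Kirwan map $\kappa:R\to H^*_{\mathbb T}(\mathfrak M)$ induces a surjection of graded $R$-algebras $\mathcal B(A)\to H^*_{\mathbb T}(\mathfrak M)$. If $(*)$ holds, it is an isomorphism.*

Parts (a)–(c), for $Q$ of type ADE and $A$ K-theoretic, are the main theorem of Varagnolo and Vasserot [VV, Thm. 5.1]. The homological statements are their Theorems 9.3, 9.5 and 9.7. Our $\rho,\gamma$ record their centred positions, and our $\pi_\gamma$ is their $r_\gamma$.

### 1.2. Previous work

The conjecture is due to Hikita [H] and, in equivariant form, to Nakajima. Special cases are proved in [H, KTWWY, KS, DK, DKK]. I know three constructions of the comparison map for arbitrary quivers. All three use constructible sheaves.

- Botta and Tamagni [BT] make the Coulomb branch algebra act on the vanishing cycle cohomology of quasimap spaces.
- The preprint [O] treats the commutative algebra, $\hbar=0$, by sheaves on lattice correspondences. It goes on to prove that the map is an isomorphism, which gives $(*)$ for all quivers. It does not assert the quantized statement.
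- Varagnolo and Vasserot [VV] identify the completed Coulomb algebra with an Ext algebra of perverse sheaves. They apply microlocal Hom along a stable Lagrangian and contract that Lagrangian onto $\mathfrak M_\gamma$. They recover the global map from the local ones by a density argument.

### 1.3. What is new

Our proof rests on the following algebraic statement, which I believe is new. Let $\mathcal Q\subset A^{[0]}$ be the span of the degree zero products $mm'$, where $m$ is a lowering and $m'$ a raising dressed minuscule monopole operator. The precise definition is in §3.

**Theorem 2.** *In both versions, $J=R\cap\mathcal Q$.*

Here is why this helps. Elements of $A$ are difference operators, with poles along $y_a-y_b=n\hbar$ for arbitrary $n$. In the constant term of an element of $\mathcal Q$, only simple poles with $n=0,\pm1$ occur. The poles with $n=\pm1$ are cleared by the Euler class of the equation $\mu=0$. The numerators are Euler classes that vanish by stability.

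Besides textbook GIT and equivariant localization, the proof of Theorem 1 quotes two results. One is the Schubert filtration of $A$ (Fact A). The other is Kirwan surjectivity [MN], which [VV] also uses. Neither relates the Coulomb branch to the quiver variety. We need no sheaves, quiver Hecke algebras, quasimaps or Coulomb branch modules.

The duality argument in §4 is the one Hausel and Proudfoot use for hyperkähler abelianization [HP]. Lemma 3 is the usual step in proving generation by minuscule operators [BFN1, W]. Taking constant terms was suggested by the sphere trace [GO, Kl].

Section 6 proves the non symmetric comparison theorem [VV, Thm. 10.2(a)–(c)]. There we keep the sheaf-theoretic framework of [VV] and shorten their argument. We do not reprove $(*)$. Nor do we treat the further results of [VV] on crystals (including the converse implication in their Thm. 10.2(d)), microlocal modules, quasimaps, or the global non symmetric map.

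## 2. Monopole operators

Let $\mathcal D=\bigoplus_{\lambda\in\mathbb Z^\Omega}\operatorname{Frac}(P)\,u^\lambda$ be the ring of difference operators. Conjugation by $u^\lambda$ is the automorphism of $P$ induced by $\chi\mapsto q^{-\langle\chi,\lambda\rangle}\chi$. The *support* of an operator is the set of $\lambda$ such that $u^\lambda$ occurs in it. The degree of $u^\lambda$ is
$$\deg\lambda=\sum_i\theta_i\sum_{a\in\Omega_i}\lambda_a.$$
With this sign, $\lambda\ge0$ raises weights, as in [VV].

Call $\lambda$ *dominant* if it is weakly decreasing on each $\Omega_i$. For distinct dominant $\nu,\lambda$, write $\nu\prec\lambda$ if $\nu$ lies in the convex hull of $\mathfrak S\lambda$. This implies $\|\nu\|<\|\lambda\|$ for the Euclidean norm. Let $P_\lambda\subset P$ be the invariants of the stabilizer $\mathfrak S_\lambda$. For any $\lambda$ put
$$
r_\lambda=\frac{\displaystyle\prod_{\chi\in\operatorname{wt}N}\ \prod_{n=1}^{\langle\chi,\lambda\rangle}e(q^{-n}\chi)}{\displaystyle\prod_{a\sim b}\ \prod_{n=0}^{\lambda_a-\lambda_b-1}e(q^nx_b/x_a)}\;u^\lambda .\tag{1}
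$$
Weights are counted with multiplicity, pairs $a\sim b$ are ordered, and products over empty ranges are $1$. We have $w(r_\lambda)=r_{w\lambda}$ and $P_\lambda r_\lambda=r_\lambda P_\lambda$. A product of subspaces always means the span of the products.

**Fact A** ([BFN1, §§5–6], [BFN2, App. A]; for K-theory see [FT, §8], [DK, §4.1]). *The algebra $A$ is a graded subalgebra of $\mathcal D^{\mathfrak S}$. It is a sum of subspaces $A_\lambda$, indexed by dominant $\lambda$, with the following properties.*

1. *$A_0=R$ and $A_\lambda A_\nu\subseteq A_{\lambda+\nu}$.*
2. *Elements of $A_\lambda$ are supported in the convex hull of $\mathfrak S\lambda$.*
3. *For $m\in A_\lambda$, let the symbol $\sigma(m)$ be its $u^\lambda$-term. Then $\sigma$ maps $A_\lambda$ onto $P_\lambda r_\lambda$, with kernel $\sum_{\nu\prec\lambda}A_\nu$.*

Here $A_\lambda$ is the homology, or K-group, of the part of the BFN space over the Schubert variety of $z^{-\lambda}$. Over the open orbit this space is a vector bundle, which accounts for $P_\lambda$. Formula (1) is the fixed point formula at $z^{-\lambda}$.

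Symbols are multiplicative: $\sigma(mm')=\sigma(m)\sigma(m')$ for $m\in A_\lambda$ and $m'\in A_\nu$. Indeed, $\lambda$ and $\nu$ are the largest points of the two convex hulls in the dominance order.

For $S\subseteq\Omega$, let $1_S$ be its indicator vector. If $\lambda=\pm1_S$ is dominant, the only lattice points in the hull of $\mathfrak S\lambda$ are its vertices. So
$$
A_\lambda=\Big\{\sum_{w\in\mathfrak S/\mathfrak S_\lambda}w(gr_\lambda):g\in P_\lambda\Big\}\qquad(\lambda=\pm1_S).\tag{2}
$$
These are the dressed minuscule monopole operators.

**Lemma 3.** *Let $\lambda=\lambda'+\lambda''$ be dominant. Suppose that each of $\lambda',\lambda''$ is obtained from $\lambda$ by applying to every entry a nondecreasing function $\mathbb Z\to\mathbb Z$ that vanishes at $0$. Then*
$$
r_{\lambda'}r_{\lambda''}=r_\lambda,\qquad P_{\lambda'}P_{\lambda''}=P_\lambda,\qquad (P_{\lambda'}r_{\lambda'})(P_{\lambda''}r_{\lambda''})=P_\lambda r_\lambda .
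$$

*Proof.* A root, or a weight of $N$, pairs with $\lambda$ as $\lambda_a-\lambda_b$ or as $\lambda_a$. So it never takes opposite signs on $\lambda'$ and $\lambda''$. The ranges of $n$ in (1) therefore concatenate, which gives the first identity.

Over the parameters, $P_\lambda$ is generated by the power sums over the level sets of $\lambda$ in each $\Omega_i$. In K-theory we allow negative exponents. Equivalently, it is generated by the power sums over each $\Omega_i$ and over those initial segments of $\Omega_i$ after which $\lambda$ drops. Where $\lambda$ drops, so does $\lambda'$ or $\lambda''$. This gives the second identity.

The third follows from the first two, because conjugation by $u^{\lambda'}$ preserves $P_{\lambda'}$ and $P_\lambda$. ∎

Write $\lambda^+=\max(\lambda,0)$ and $\lambda^-=\min(\lambda,0)$, entrywise. By Lemma 3, for each dominant $\lambda$ we can choose a vector subspace
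$$
M_\lambda\subseteq A_{\lambda^-}A_{\lambda^+}
$$
that $\sigma$ maps isomorphically onto $P_\lambda r_\lambda$. Note that $M_0=R$.

**Lemma 4.** *We have $A=\bigoplus_\lambda M_\lambda$. An element of $A$ supported in an $\mathfrak S$-stable convex set $C$ lies in $\bigoplus_{\lambda\in C}M_\lambda$.*

*Proof.* The $M_\lambda$ span $A$, by Fact A(3) and induction on $\|\lambda\|$. Consider a finite sum $\sum m_\lambda$ with $m_\lambda\in M_\lambda$. Suppose that $m_\lambda\neq0$ for some $\lambda\notin C$, and choose such a $\lambda$ of maximal norm.

Then $u^\lambda$ occurs in $m_\lambda$. If it occurred in another summand $m_\nu$, we would have $\lambda\prec\nu$. This would give $\nu\notin C$ and $\|\nu\|>\|\lambda\|$, which is impossible. So the sum is not supported in $C$. The case $C=\emptyset$ shows that the sum of the $M_\lambda$ is direct. ∎

## 3. Straightening: proof of Theorem 2

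A *neutral pair* is a pair $(\alpha,\beta)$ of dominant vectors with $\alpha\le0\le\beta$ entrywise and $\deg\beta=-\deg\alpha>0$. It is *minuscule* if all its entries lie in $\{0,\pm1\}$. Put
$$
\mathcal I=\sum_{\text{neutral}}A_\alpha A_\beta,\qquad
\mathcal Q=\sum_{\text{neutral, minuscule}}A_\alpha A_\beta,\qquad
\mathcal M=\bigoplus_{\lambda\ne0,\ \deg\lambda=0}M_\lambda .
$$
Both $\mathcal Q$ and $\mathcal M$ are contained in $\mathcal I$.

By Lemma 4, $A$ is the sum of the $A_\alpha A_\beta$ with $\alpha\le0\le\beta$. It follows that the sum of those with $\beta\ne0$ is a left ideal, and it contains $A^{[n]}$ for $n>0$. Taking degree zero parts gives $\sum_{n>0}A^{[-n]}A^{[n]}=\mathcal I$. Since $A^{[0]}=R\oplus\mathcal M$, the map $R\to\mathcal B(A)$ is onto and $J=R\cap\mathcal I$.

**Proposition 5.** $\mathcal I=\mathcal Q+\mathcal M$.

This implies Theorem 2. Write $f\in J$ as $c+m$ with $c\in\mathcal Q$ and $m\in\mathcal M$. Then $m=f-c$ is supported in the cube $[-1,1]^\Omega$. By Lemma 4, it involves only the $M_\lambda\subset\mathcal M$ with $\lambda$ in the cube. These lie in $\mathcal Q$, so $f\in\mathcal Q$.

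*Proof of Proposition 5.* Order neutral pairs lexicographically by $(\deg\beta,\ \|\alpha\|^2+\|\beta\|^2)$. Fix a neutral pair $(\alpha,\beta)$ that is not minuscule. Let $\mathcal L$ be the sum of the $A_{\alpha'}A_{\beta'}$ over all strictly smaller neutral pairs. By induction it suffices to prove
$$A_\alpha A_\beta\subseteq\mathcal L+\mathcal M.$$

Define a linear map
$$
\Theta:P_\alpha\otimes_{\mathbb C}P_\beta\to A/\mathcal L,\qquad g\otimes h\mapsto mm',
$$
where $m\in A_\alpha$ and $m'\in A_\beta$ have symbols $r_\alpha g$ and $hr_\beta$. It is well defined by Fact A(3), and its image is the image of $A_\alpha A_\beta$.

Let $S'=\{a:\alpha_a\ne0\}$ and $S=\{a:\beta_a\ne0\}$. In each $\Omega_i$ these are a final and an initial segment. Put $\bar\alpha=-1_{S'}$ and $\bar\beta=1_S$. Lemma 3 applies to
$$
\alpha=(\alpha-\bar\alpha)+\bar\alpha\quad\text{and}\quad\beta=\bar\beta+(\beta-\bar\beta).
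$$
Define an ideal $\mathfrak k\subseteq P_{\bar\alpha}\otimes P_{\bar\beta}$ as follows. If $S\cap S'\neq\emptyset$, it is the whole ring. Otherwise it is the kernel of the multiplication map to $P$.

*Step 1: $\Theta$ vanishes on the ideal generated by $\mathfrak k$.*

Let $k=\sum_jg_j\otimes h_j\in\mathfrak k$. Put $c=\sum_jm_jm'_j$, where $m_j\in A_{\bar\alpha}$ and $m'_j\in A_{\bar\beta}$ have symbols $r_{\bar\alpha}g_j$ and $h_jr_{\bar\beta}$.

By (2), every $\lambda$ in the support of $c$ has the form $1_{S_1}-1_{S_1'}$ with $S_1\in\mathfrak SS$ and $S_1'\in\mathfrak SS'$. It satisfies $\deg\lambda^+<\deg\bar\beta$ unless $S_1$ and $S_1'$ are disjoint. Disjoint pairs contribute nothing:

- If $S\cap S'\ne\emptyset$, then $|S\cap\Omega_i|+|S'\cap\Omega_i|>|\Omega_i|$ for some $i$. So there are no disjoint pairs.
- Otherwise the disjoint pairs form the $\mathfrak S$-orbit of $(S,S')$. The term of $c$ belonging to $(S,S')$ is $r_{\bar\alpha}(\sum_jg_jh_j)r_{\bar\beta}=0$, and $c$ is $\mathfrak S$-invariant.

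The function $\lambda\mapsto\deg\lambda^+$ is convex. By Lemma 4, $c$ lies in the sum of the $A_{\lambda^-}A_{\lambda^+}$ with $\deg\lambda^+<\deg\bar\beta$ and $\deg\lambda=\deg(\bar\alpha+\bar\beta)$. Hence, for $m\in A_{\alpha-\bar\alpha}$ and $m'\in A_{\beta-\bar\beta}$,
$$
mcm'\in\sum_\lambda A_{\alpha-\bar\alpha+\lambda^-}\,A_{\lambda^++\beta-\bar\beta}.
$$
Each pair of indices on the right has total degree zero. It is not $(0,0)$, because $(\alpha,\beta)\neq(\bar\alpha,\bar\beta)$. So it is a neutral pair, and its second member has degree less than $\deg\beta$. Therefore $mcm'\in\mathcal L$.

Define $g,h$ by $\sigma(m)r_{\bar\alpha}=r_\alpha g$ and $r_{\bar\beta}\sigma(m')=hr_\beta$. Since symbols multiply, we have shown that $\Theta((g\otimes h)k)=0$. By Lemma 3, these elements $g\otimes h$ generate $P_\alpha\otimes P_\beta$ as a module over $P_{\bar\alpha}\otimes P_{\bar\beta}$. This proves Step 1.

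If $S\cap S'\ne\emptyset$, it follows that $\Theta=0$, and we are done.

*Step 2: the case $S\cap S'=\emptyset$.*

Consider the two multiplication maps
$$
P_{\bar\alpha}\otimes P_{\bar\beta}\to P_{\bar\alpha+\bar\beta},\qquad P_\alpha\otimes P_\beta\to P_{\alpha+\beta}.
$$
Both are onto by Lemma 3. Let $Z'\subseteq Z'_\alpha$ be the rings of (Laurent) polynomials in the variables of $S'$ alone that are invariant under $\mathfrak S_{\bar\alpha}$ and $\mathfrak S_\alpha$ respectively. Define $Z\subseteq Z_\beta$ in the same way for $S$. Separating variables gives
$$
P_\alpha=Z'_\alpha\otimes_{Z'}P_{\bar\alpha},\qquad
P_\beta=P_{\bar\beta}\otimes_ZZ_\beta,\qquad
P_{\alpha+\beta}=Z'_\alpha\otimes_{Z'}P_{\bar\alpha+\bar\beta}\otimes_ZZ_\beta .
$$
So the second multiplication map is a base change of the first. By right exactness, its kernel is generated by $\mathfrak k$.

By Step 1, $\Theta(\sum g\otimes h)$ therefore depends only on $\sum gh$. In other words, an element of $A_\alpha A_\beta$ is determined modulo $\mathcal L$ by its symbol $r_\alpha(\sum gh)r_\beta$. Since $(\alpha+\beta)^-=\alpha$ and $(\alpha+\beta)^+=\beta$, the space $M_{\alpha+\beta}$ lies in $A_\alpha A_\beta$, and it realizes every symbol. Hence $A_\alpha A_\beta\subseteq\mathcal L+M_{\alpha+\beta}$. ∎

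## 4. The global map: proof of Theorem 1(d)

In this section $A$ is homological, and $\mathbf k=H^*_{\mathbb T}(\mathrm{pt})$. We first recall three facts.

**The ambient quotient** [Ki, N]. The group $G$ acts freely on $X^{\rm st}$, and $\mu$ is a submersion there. The quotient $Y=X^{\rm st}/G$ is smooth, and it is projective over $\operatorname{Spec}\mathbb C[X]^G$. Let $\kappa_Y:R\to H^*_{\mathbb T}(Y)$ be its Kirwan map. The subvariety $\mathfrak M\subset Y$ is the transverse zero locus of a section of the bundle associated with $q\,\mathfrak g^*$. So its class is $\kappa_Y(\varepsilon)$, where
$$
\varepsilon=\prod_{a\sim b}(y_a-y_b+\hbar).
$$

**Integration** [HP, §1]. The subgroup $\{(s^{-1}\mathrm{id}_W,s)\}$ of $\mathbb T$ acts on $X$ by dilations. So $Y^{\mathbb T}$ and $\mathfrak M^{\mathbb T}$ lie over the origin of the affine quotient and are projective. The fixed point formula therefore defines integrals $\int_Y$ and $\int_{\mathfrak M}$ with values in $\operatorname{Frac}\mathbf k$, compatible with pushforward. By localization and Poincaré duality on $\mathfrak M^{\mathbb T}$, the pairing defined by $\int_{\mathfrak M}$ is nondegenerate modulo $\mathbf k$-torsion.

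**Kirwan surjectivity** [MN]. The map $H_G^*(\mathrm{pt})\to H^*(\mathfrak M)$ is onto. By Leray–Hirsch, $H^*_{\mathbb T}(\mathfrak M)$ is then a free $\mathbf k$-module of rank $n=\dim H^*(\mathfrak M)$, and $\kappa$ is onto.

Now let $f\in J$. We show that $\kappa(f)=0$.

*Step 1: the constant term.* For $S\subseteq\Omega$, formula (1) gives $r_{-1_S}r_{1_S}=\pm E_S/D_S$, where
$$
E_S=\prod_{\substack{\chi\in\operatorname{wt}X\\ \langle\chi,1_S\rangle=1}}e(\chi),\qquad
D_S=\prod_{\substack{a\sim b\\ a\in S,\ b\notin S}}(y_a-y_b)(y_a-y_b+\hbar).
$$
Indeed, a weight $\chi$ of $N$ contributes $e(\chi)$ if $\langle\chi,1_S\rangle=1$. It contributes $e(q^{-1}\chi)=-e(q\chi^{-1})$ if $\langle\chi,1_S\rangle=-1$. A pair $a\sim b$ with $a\in S$, $b\notin S$ contributes $e(x_a/x_b)\,e(q^{-1}x_b/x_a)$ to the denominator.

By Theorem 2, $f\in\mathcal Q$. Taking the coefficient of $u^0$ and using (2), we get
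$$f\in\sum_{S\ne\emptyset}P\cdot E_S/D_S.$$
Put $\Delta=\prod_{a\sim b,\ a<b}(y_a-y_b)$. Every $D_S$ divides $\Delta\varepsilon$, so
$$
\Delta\,\varepsilon f\in\sum_{S\ne\emptyset}P\,E_S.\tag{3}
$$

*Step 2: stability.* Let $S\ne\emptyset$. Then $E_S$ is the Euler class of the $T\times\mathbb T$-summand of $X$ formed by the matrix entries that go from $W$, or from a basis vector outside $S$, to a basis vector in $S$. At a stable point these entries are not all zero. Otherwise the basis vectors outside $S$ would span a proper subrepresentation containing $\mathsf i(W)$.

So $E_S$ vanishes in
$$H^*_{T\times\mathbb T}(X^{\rm st})=P\otimes_RH^*_{\mathbb T}(Y).$$
By (3), $\Delta\otimes\kappa_Y(\varepsilon f)=0$. The $R$-linear map $P\to R$, $p\mapsto|\mathfrak S|^{-1}\sum_ww(p/\Delta)$, sends $\Delta$ to $1$. Hence $\kappa_Y(\varepsilon f)=0$.

*Step 3: duality.* For every $g\in R$,
$$
\int_{\mathfrak M}\kappa(f)\kappa(g)=\int_Y\kappa_Y(\varepsilon f)\,\kappa_Y(g)=0.
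$$
Since $\kappa$ is onto and $H^*_{\mathbb T}(\mathfrak M)$ is torsion free, $\kappa(f)=0$.

Thus $J\subseteq\ker\kappa$, and $\kappa$ induces a graded surjection $\mathcal B(A)\to H^*_{\mathbb T}(\mathfrak M)$.

Assume $(*)$. The $\mathbf k$-module $\mathcal B(A)=R/J$ is nonnegatively graded, and its fibre at $0$ is $\mathcal B(A^{\rm cl})$. By graded Nakayama it has $n$ generators. We obtain surjections
$$
\mathbf k^n\twoheadrightarrow\mathcal B(A)\twoheadrightarrow H^*_{\mathbb T}(\mathfrak M)\cong\mathbf k^n .
$$
A surjective endomorphism of $\mathbf k^n$ is bijective, so $J=\ker\kappa$. ∎

## 5. The local maps: proof of Theorem 1(a)–(c)

### 5.1. The homological version

The fixed locus in $\mathfrak M$ of the cocharacter $(\rho,1)$ is $\bigsqcup_{\eta\in\mathbb Z^\Omega/\mathfrak S}\mathfrak M_\eta$. On $\mathfrak M_\eta$ this cocharacter acts on the tautological bundles with weights $\eta$ [N, §4]. Leray–Hirsch and the localization theorem give
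$$
H^*_{\mathbb T}(\mathfrak M)\otimes_{\mathbf k}\mathbb C_{(\rho,1)}\cong\bigoplus_\eta H^*(\mathfrak M_\eta).
$$
The ring $R$ acts on the summand $\eta$ by substituting $\eta_a+(\text{Chern root})$ for $y_a$. So this summand is supported at the point $\eta$. Completing at $\gamma$, we find that $\kappa_\gamma$ is onto with kernel $(\ker\kappa)\widehat R_\gamma$.

Since $\ker\pi_\gamma=J\widehat R_\gamma$, parts (a) and (b) follow from $J\subseteq\ker\kappa$. Part (c) follows from $J=\ker\kappa$.

### 5.2. The K-theoretic version

The next lemma reduces this version to the previous one.

**Lemma 6.** *The Chern character identifies the two versions of the ideal $J\widehat R_\gamma$.*

*Proof.* For each point $p=(\eta,\rho,1)$ with $\eta\in\mathbb Z^\Omega$, let $\widehat P_p$ be the completion of $P$ at $p$, or at $\zeta^p$ in K-theory. We complete in all variables, including the parameters. The assignment
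$$
\chi\mapsto\zeta^{\langle\chi,p\rangle}\exp\big(c_1(\chi)-\langle\chi,p\rangle\big)
$$
identifies the two versions of $\widetilde P=\prod_p\widehat P_p$, compatibly with the action of $\mathbb Z^\Omega\rtimes\mathfrak S$. So both versions of $\mathcal D$ lie in the same ring
$$\widetilde{\mathcal D}=\Big(\prod_p\operatorname{Frac}\widehat P_p\Big)\rtimes\mathbb Z^\Omega.$$

The two versions of $e(\chi)$ differ by a unit of $\widetilde P$. If $\langle\chi,p\rangle=0$, their ratio at $p$ is $(1-e^{-c})/c$ with $c=c_1(\chi)$. Otherwise both are units at $p$, because $\zeta$ is not a root of unity. So the two versions of $r_\lambda$ differ by an $\mathfrak S_\lambda$-invariant unit. For dominant $\lambda=\pm1_S$, the space
$$
\widetilde A_\lambda=\Big\{\sum_{w\in\mathfrak S/\mathfrak S_\lambda}w(gr_\lambda):g\in\widetilde P^{\,\mathfrak S_\lambda}\Big\}
$$
is therefore the same in both versions.

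Put $\widetilde R=\widetilde P^{\,\mathfrak S}$. In either version it is a product of completions of the Noetherian ring $R$, so it is flat over $R$. Since $P_\lambda$ is finite over $R$, we have $\widetilde R\otimes_RP_\lambda=\widetilde P^{\,\mathfrak S_\lambda}$. By (2), $\widetilde A_\lambda=\widetilde RA_\lambda$. This space is also stable under right multiplication by $\widetilde R$. Hence $\widetilde A_\alpha\widetilde A_\beta=\widetilde RA_\alpha A_\beta$ for minuscule pairs, and $\widetilde R\mathcal Q$ is the same in both versions.

The map $\widetilde R\otimes_R\mathcal D\to\widetilde{\mathcal D}$ is injective, because $\widetilde R\otimes_R\operatorname{Frac}P$ is the localization of $\widetilde P$ at $P\smallsetminus0$. Flat base change preserves finite intersections. So Theorem 2 gives
$$
\widetilde RJ=\widetilde R\,(R\cap\mathcal Q)=\widetilde R\cap\widetilde R\mathcal Q ,
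$$
which is the same in both versions. Now project to the factor of $\widetilde R$ at $\gamma$ and specialize the parameters. ∎

This completes the proof of Theorem 1.

## 6. The non symmetric comparison map

For non symmetric Cartan pairs, Kirwan surjectivity fails [VV, App. C], so Step 3 of §4 is not available. Here we follow the idea of [VV] of testing flag sheaves at stable covectors. We use one global vanishing cycle functor in place of microlocal Hom, microsupport estimates and pointwise Morse functions. Similar pairing functions appear in [BT] and [VV, §7]. This section is not used above.

Fix a Cartan pair of finite type with symmetrizer $(d_i)$. Let $\mathcal A$ be the K-theoretic Coulomb algebra with symmetrizers, specialized at $\zeta$ and at an integral flavour $\rho$. Define $R$, $J$ and $\widehat{\mathcal B}_\gamma$ as before.

From now on $V,W,G,N,\mu$ refer to the *unfolded* quiver [VV, §2.3]. Its vertices are pairs $(i,r)$ with $r\in\mathbb Z/2d_i$. The integers in the class $r$ are the *positions* allowed at that vertex, and $\rho$ grades $W$ by allowed positions.

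We consider increasing filtrations $F=(F_n)_{n\in\mathbb Z}$ by vertex-graded subspaces of $V$ that vanish for $n\ll0$ and jump only at allowed positions. Such a filtration is a *flag* if $F_n=V$ for $n\gg0$. Its *type* is the multiset of its jumps. For a flag $F$ put
$$
N_F=\{(B,\mathsf i):BF_n\subseteq F_{n-1},\ \mathsf iW_{\le n}\subseteq F_n\ \text{for all }n\}.
$$
Its annihilator is
$$
N_F^\perp=\{(B^*,\mathsf j):B^*F_n\subseteq F_n,\ \mathsf jF_n\subseteq W_{\le n-1}\ \text{for all }n\}.
$$

Fix a flag $F^\gamma$ of type $\gamma$. Let $\mathsf P$ be its stabilizer, with Lie algebra $\mathfrak p$, and put $L=N_{F^\gamma}\times N_{F^\gamma}^\perp$. Let $U$ be the set of $\xi\in L\cap\mu^{-1}(0)$ for which $F^\gamma$ is the smallest filtration satisfying the three conditions on $B$, $B^*$ and $\mathsf i$. Then $U/\mathsf P$ is the Lagrangian $\mathfrak L_{\rho,\gamma}$ of [VV].

For a type $\eta$, let $\mathcal X_\eta=\{(F,x):F\text{ of type }\eta,\ x\in N_F\}$. It is smooth, and proper over $N$. Let $\mathscr L_\eta$ be the direct image on $N$ of its dualizing complex.

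**Fact B** ([VV25, §4], in particular Thm. 4.3.1 and Lem. 4.3.5). *The algebra $\mathcal A$ is a quotient of a shifted quantum affine algebra, whose triangular decomposition makes $R\to\mathcal B(\mathcal A)$ surjective. The completion of $\mathcal A$ at integral weights is isomorphic to the completion of $\bigoplus_{\eta,\eta'}\operatorname{Ext}^*_G(\mathscr L_\eta,\mathscr L_{\eta'})$ in the equivariant parameters. Under this isomorphism:*

- *the weight projectors are the idempotents $\mathrm{id}_{\mathscr L_\eta}$;*
- *$\widehat R_\gamma$ is the completion of $H_G^*(\mathcal X_\gamma)=H^*_{\mathsf P}(\mathrm{pt})$, acting by cup product;*
- *an element of charge $(c_i)$ raises the sum of the positions over $i$ by $2d_ic_i$.*

**Theorem 7** ([VV, Thm. 10.2(a)–(c)]). *The restriction map $\kappa^{\rm ns}_\gamma:\widehat R_\gamma\to H^*_{\mathsf P}(U)$ factors through $\widehat{\mathcal B}_\gamma$. The induced map has the same image as $\kappa^{\rm ns}_\gamma$. It is nonzero exactly when $U\ne\emptyset$.*

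*Proof.* The last two assertions follow from the first, since $\widehat R_\gamma\to\widehat{\mathcal B}_\gamma$ is onto and the maps are unital.

Let $\psi:N\times N_{F^\gamma}^\perp\to\mathbb C$ be the pairing. It is $\mathsf P$-invariant and vanishes on $L$. Let
$$\phi_\psi=R\Gamma_{\{\operatorname{Re}\psi\ge0\}}(-)\big|_{\psi^{-1}(0)}$$
be its vanishing cycle functor [KSch, Ch. VIII]. Put
$$
\mathsf M_\eta=\prod_kH^k_{\mathsf P}\big(U,\ \phi_\psi(\mathscr L_\eta\boxtimes\mathbb C)|_U\big).
$$
By functoriality, the completed Ext algebra acts on $\bigoplus_\eta\mathsf M_\eta$.

By proper base change, $\mathsf M_\eta$ is computed from the vanishing cycles of $\psi$ on the smooth variety $\mathcal X_\eta\times N_{F^\gamma}^\perp$, restricted to the preimage of $U$. At a critical point $(F,x,y)$, the derivative along $N_F$ vanishes, so $y\in N_F^\perp$. If $(x,y)\in U$, minimality gives $F\supseteq F^\gamma$. Then no sum of positions of $\eta$ exceeds that of $\gamma$.

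So elements of $\mathcal A$ of positive degree annihilate $\mathsf M_\gamma$, and hence $J$ does too. It remains to show that $\mathsf M_\gamma$ is free of rank one over $H^*_{\mathsf P}(U)$.

For $\eta=\gamma$, a critical point over $U$ has $F=F^\gamma$. Choose a complement $\mathfrak u$ of $\mathfrak p$ in $\mathfrak g$, with coordinates $z_1,\dots,z_d$. Use the chart $(z,x,y)\mapsto(e^zF^\gamma,e^zx,y)$, defined on $\mathfrak u\times L$ near $z=0$. In this chart
$$
\psi=\langle y,e^zx\rangle=\sum_jz_j\,m_j(z,x,y),
$$
where the $m_j(0,\cdot)$ are the components of $\mu:L\to\mathfrak p^\perp=\mathfrak u^*$.

This map is a submersion at each $\xi\in U$. Indeed, suppose that $z\in\mathfrak g$ annihilates the image of its differential. Since $L$ is Lagrangian, this says $z\cdot\xi\in L$. Then the filtration $F^\gamma_n\cap z^{-1}F^\gamma_n$ also satisfies the three conditions on $B,B^*,\mathsf i$. For example, $zBv=[z,B]v+Bzv$ lies in $F^\gamma_{n-1}$ whenever $v,zv\in F^\gamma_n$. By minimality this filtration is $F^\gamma$, so $z\in\mathfrak p$.

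Thus near each point of $U$, the functions $z_j,m_j$ are part of a coordinate system, and $\psi=\sum_jz_jm_j$. The vanishing cycles therefore have one dimensional stalks on $U$.

The submanifold $L=\{z=0\}$ lies in $\psi^{-1}(0)$. So its equivariant Thom class defines a global class in the vanishing cycle cohomology. This class generates every stalk. Indeed, on the maximal negative subspace $m=-\bar z$ of $\operatorname{Re}\psi$, it restricts to the Thom class of the origin. Hence it is a free generator of $\mathsf M_\gamma$ over $H^*_{\mathsf P}(U)$.

The ring $\widehat R_\gamma$ acts on $\mathsf M_\gamma$ through $\kappa^{\rm ns}_\gamma$. Therefore $\kappa^{\rm ns}_\gamma(J)=0$. ∎
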